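\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\def\BC{\mathbb{C}}
\def\BH{\mathbb{H}}
\def\BZ{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\bk{\mathbf{k}}
\def\ini{\operatorname{in}}
\def\Hom{\operatorname{Hom}}
\def\GL{\operatorname{GL}}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Non-commutative friezes of higher rank]{Non-commutative friezes of higher rank, their mutations in all directions, and periodicity}
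\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cluster algebra, curve configuration, Laurent phenomenon, local system, non-commutative frieze, reddening sequence}
\subjclass[2020]{13F60, 16S34, 57K20}

\begin{abstract}
The exchange relation of a non-commutative frieze is a special case of a mutation rule for curves on a surface. The same rule governs the higher rank non-commutative cluster varieties of Goncharov and Kontsevich. Unlike ordinary mutation, it can be obstructed. We prove that if one reddening sequence is unobstructed, then so is every mutation sequence. We also prove that no obstruction occurs for local systems of any rank on any unpunctured marked surface, so non-commutative Wilson lines are Laurent polynomials in every cluster. Finally, we show that in the absence of obstructions, non-commutative mutation has the same periods as commutative mutation.
\end{abstract}

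\maketitle

\setcounter{section}{-1}
\section{Introduction}

A non-commutative frieze assigns an invertible element $c_{ik}$ of a ring to each directed diagonal of a polygon, subject to the triangle relations and the exchange relations
\begin{equation}
\label{equ:exchange}
  c_{ik} = c_{ij}c_{\ell j}^{-1}c_{\ell k} + c_{i\ell}c_{j\ell}^{-1}c_{jk}
\end{equation}
of Berenstein and Retakh; see \cite{BR}, \cite{CHJ}. Three facts make this a cluster theory. Every diagonal of a triangulation can be flipped. Every entry is a Laurent polynomial in the entries on any triangulation. The outcome of a sequence of flips depends only on the triangulation where it ends.

These friezes describe local systems of rank two. Goncharov and Kontsevich \cite{GK} found the analogue for rank $m$. Their charts come from bipartite graphs and are mutated only at square faces, so for $m \geqslant 3$ they see only part of the cluster structure. For a polygon there are finitely many such charts, but usually infinitely many clusters. Other extensions of the rank two theory are developed in \cite{BHR} and \cite{GKNW}.

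This paper proves the three facts in every rank, for every unpunctured surface, and for all clusters. The first fact is the main difficulty, and we treat it in a more general setting.

\begin{center}
{\bf Mutation of curves on a surface}
\end{center}

Let $L$ be a compact connected oriented surface with non-empty boundary, and let $P \subset \partial L$ be a finite set meeting each boundary component. Paths between points of $P$ generate the free group $\Gamma = \pi_1(L/P)$. Its group ring $R = \BZ\Gamma$ is our ring of non-commutative Laurent polynomials.

A {\em curve} is an oriented simple closed curve in $L$, taken up to isotopy. A crossing of a path with a curve $C$ is {\em positive} if the path goes from the right of $C$ to its left. Cut a path as $\gamma = \gamma_0 \gamma_1 \cdots \gamma_s$ at its crossings with $C$, and let $\varepsilon_1, \ldots, \varepsilon_s$ be their signs. Set
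\begin{equation}
\label{equ:K}
  K_C(\gamma) = \gamma_0 (1+C)^{\varepsilon_1} \gamma_1 \cdots (1+C)^{\varepsilon_s} \gamma_s,
\end{equation}
where each copy of $C$ is based at the relevant crossing. For one positive crossing this is a sum of two paths, as in \eqref{equ:exchange}. Up to signs, $K_C$ is the non-abelian cluster transformation of Shende, Treumann, and Williams \cite{STW}. Inserting $C^{\varepsilon_i}$ instead gives the Dehn twist $\tau_C$.

\begin{Definition}[Seeds]
\label{def:seed}
A {\em seed} is a list $t = (C_1, \ldots, C_n)$ of curves whose classes in $H_1(L)$ are linearly independent. Two curves are {\em coherent} if they can be drawn so that all their crossings have the same sign.

The index $k$ is {\em admissible} if $C_k$ is coherent with every other $C_j$. In this case, the {\em mutation} $\mu_k t$ is obtained by replacing $C_k$ with its reverse $\overline{C}_k$, and $C_j$ with $\tau_{C_k}(C_j)$ whenever the intersection number $C_j \cdot C_k$ is positive. An expression $f$ in the seed $t$ becomes $K_{C_k}(f)$ in the seed $\mu_k t$.

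A sequence $\bk$ of indices is {\em admissible} if each step is admissible in turn, and then $K_{\bk}$ denotes the composite substitution. The seed is {\em non-degenerate} if all sequences are admissible.
\end{Definition}

The matrix $(C_i \cdot C_j)$ changes by ordinary matrix mutation. However, mutation can produce two curves which are not coherent, and then neither of them can be mutated. This obstruction was identified in \cite[secs.\ 1.1 and 1.2]{STW}, where it is left open how to determine whether a configuration is non-degenerate. Non-degeneracy is proved there for geodesics on a torus. Casals and Gao \cite{CG} proved it for plabic fences by constructing a rigid quiver with potential.

Our first theorem reduces the question to a finite check whenever the matrix has a reddening sequence. This standard notion is recalled in Definition \ref{def:reddening}, and it includes maximal green sequences.

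\begin{ThmIntro}[One sequence suffices]
\label{thm:A}
Let $t$ be a seed and $\bk$ a reddening sequence for its matrix. The following are equivalent.
\begin{enumerate}
  \item The sequence $\bk$ is admissible.
  \item Every sequence is admissible.
\end{enumerate}
\end{ThmIntro}

\begin{center}
{\bf Friezes of higher rank}
\end{center}

A triangulated surface $S$ and an integer $m \geqslant 2$ determine the bipartite graph of \cite{FG} and \cite{GK}. Its faces give a seed on an auxiliary surface $L$; see Definition \ref{def:GK}. The matrix entries of parallel transport between boundary sides of $S$ are, up to signs, sums of paths in the graph. We call these sums {\em Wilson lines}; see Definition \ref{def:Wilson}. The case $m = 2$ is the theory of \cite{BR}, and there the Wilson lines play the role of the $T$-path sums in \cite[thm.\ B]{CHJ}.

\begin{ThmIntro}[All clusters in all ranks]
\label{thm:B}
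Let $S$ be a triangulated marked surface without punctures, let $m \geqslant 2$, and let $t$ be the associated seed.
\begin{enumerate}
  \item The seed $t$ is non-degenerate.
  \item For each Wilson line $W$ and each sequence $\bk$, the expression $K_{\bk}(W)$ is a non-commutative Laurent polynomial, that is, an element of $R$.
\end{enumerate}
\end{ThmIntro}

The Laurent property in the charts given by triangulations is due to \cite[sec.\ 1.1]{GK}. Part (i) answers, for these graphs, the problem on bicoloured graphs posed in \cite[sec.\ 1.2.2]{STW}; see Remark \ref{rmk:STW}. Punctures have to be excluded, by Example \ref{exa:two}. We do not address positivity of the coefficients in (ii).

\begin{center}
{\bf Periodicity}
\end{center}

Let $H = H_1(L,P)$ be the abelianisation of $\Gamma$. If the variables commute, then a path of class $h$ becomes a monomial $z^h$, and $K_C$ becomes the ordinary cluster transformation $z^h \mapsto z^h(1+z^C)^{h \cdot C}$. The next theorem says that every relation between these transformations survives when the variables no longer commute.

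\begin{ThmIntro}[Non-commutative periodicity]
\label{thm:C}
Let $t = (C_j)$ be a non-degenerate seed and $\bk$ a sequence leading to $t^* = (C_j^*)$. Suppose that $\bk$ is a period for commuting variables: there are an automorphism $\psi$ of $H$ and a permutation $\sigma$ such that $K_{\bk}(z^h) = z^{\psi h}$ for all $h$ and $\psi[C_j] = [C^*_{\sigma(j)}]$ for all $j$.

Then there is a product $\tau$ of Dehn twists such that $K_{\bk}(\gamma) = \tau(\gamma)$ for all paths $\gamma$ and $\tau(C_j) = C^*_{\sigma(j)}$ for all $j$.
\end{ThmIntro}

Thus, in Theorems \ref{thm:A} and \ref{thm:B}, each ordinary cluster has one non-commutative lift, independent of the sequence used to reach it.

The main tool is a class of determinants which is preserved by mutation. If two curves are not coherent, then they lift to arbitrarily long chains of curves in finite covers. Evaluating determinants on these covers shows that their Newton polytopes lie in a half space; see Proposition \ref{pro:key}. The hypotheses of Theorems \ref{thm:A} and \ref{thm:B} provide determinants which rule out every such half space.

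Section \ref{sec:definitions} contains the definitions, Section \ref{sec:preliminary} the preliminary results, and Section \ref{sec:proofs} the proofs of the three theorems.

\section{Definitions}
\label{sec:definitions}

\begin{Setup}
The symbols $L$, $P$, $\Gamma$, $R$, $H$ keep their meaning from the introduction. We view $H_1(L)$ as a subgroup of $H$ and write $C$ also for the class of a curve. The number $h \cdot \nu$ counts, with signs, the crossings of $h \in H$ with $\nu \in H_1(L)$. Since $P$ meets each boundary component, no $\nu \neq 0$ is orthogonal to all of $H$. Dehn twists preserve the pairing, and $\tau_C h = h + (h \cdot C)C$. The span of the curves of a seed is denoted $\Lambda$; it is unchanged by mutation.
\end{Setup}

\begin{Definition}[Generic matrices]
Let $X_N = \Hom(\Gamma, \GL_N(\BC))$, a product of copies of $\GL_N(\BC)$. Denote its coordinate ring by $\cO_N$ and its function field by $\cF_N$. Each element of $R$ gives an $N \times N$-matrix over $\cO_N$. These matrices, for all $N$, determine the element because $\Gamma$ is residually finite. All non-commutative identities in this paper are identities between such matrices for every $N$.

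If $\gamma \in \Gamma$ has class $h$, then $\Delta^h = \det \gamma$ is a unit of $\cO_N$ depending only on $h$. For $N = 1$ it is $z^h$. We set $\delta_C = \det(1+C)$.

A point of $X_N$ is a local system on $L$ with a basis of the fibre at each point of $P$. If $A$ is its monodromy along $C$ and $1+A$ is invertible, we can cut it along $C$ and reglue by $1+A$. This leaves $A$ unchanged, so it is a birational map of $X_N$. The induced automorphism of $\cF_N$ acts on paths by \eqref{equ:K}, and we denote it $K_C$. For each product $\tau$ of Dehn twists, \eqref{equ:K} gives
\begin{equation}
\label{equ:rules}
  K_C K_{\overline{C}} = K_{\overline{C}} K_C = \tau_C, \qquad
  \tau K_C \tau^{-1} = K_{\tau C}, \qquad
  K_C \Delta^h = \Delta^h \delta_C^{\,h \cdot C}.
\end{equation}
Moreover, $K_C(\cO_N) \subseteq \cO_N[\delta_C^{-1}]$.
\end{Definition}

\begin{Definition}[Initial forms]
Grade $\cO_N$ by $H$, giving the entries of $\gamma$ the degree $[\gamma]$. A linear form $\phi : H \to \BZ$ turns this into a $\BZ$-grading, or equivalently a $\BC^*$-action on $X_N$. Each $f \neq 0$ in $\cF_N$ then has a {\em $\phi$-expansion}, a series of homogeneous rational functions whose degrees are bounded below. Its first term is $\ini_\phi f$, of degree $v_\phi(f)$.

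For $\nu \in H_1(L)$ we write $v_\nu$ in the case of the form $h \mapsto h \cdot \nu$. A statement holds for {\em generic} $\phi$ if it holds outside finitely many hyperplanes.
\end{Definition}

\begin{Definition}[Upper bounds]
For a seed $t = (C_j)$, set
\[
  \cU_N(t) = \{\, f \in \cO_N \mid K_{C_j} f \in \cO_N \mbox{ for all } j \,\}.
\]
Let $U(t)$ be the set of elements of $R$ whose matrix entries lie in $\cU_N(t)$ for all $N$.
\end{Definition}

\begin{Definition}[Determinantal functions and proper seeds]
A square matrix $M$ over $R$ has a determinant $\det M \in \cO_N$ for each $N$. We call $M$ {\em monic} if, for generic $\phi$, there is $h \in H$ such that $\ini_\phi \det M = \Delta^h$ for all $N$. A {\em determinantal function} is a sequence $f = (f_N)_{N \geqslant 1}$ given by $f_N = \det M / \det M'$ for two fixed monic matrices. An example is $\Delta^h$.

Let $\cD(t)$ be the set of determinantal functions with $f_N \in \cU_N(t)$ for all $N$. The seed $t$ is {\em proper} if, for each $\nu \neq 0$ in $\Lambda$, there is $f \in \cD(t)$ with $v_\nu(f_1) < 0$.
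\end{Definition}

\begin{Definition}[Reddening sequences]
\label{def:reddening}
The {\em $c$-vectors} along a sequence of indices start as $c_j = [C_j]$. At the index $k$ they change by
\begin{equation}
\label{equ:c}
  c_k \mapsto -c_k, \qquad c_j \mapsto c_j + \max(0, \varepsilon\, c_j \cdot c_k)\, c_k \quad (j \neq k).
\end{equation}
Here $\varepsilon$ is the sign of $c_k$, whose coordinates in the basis $([C_j])$ are all non-negative or all non-positive by \cite{DWZ}. The sequence is {\em reddening} if the final $c$-vectors are the $-[C_j]$ in some order; see \cite{Muller}. This depends only on the matrix $(C_i \cdot C_j)$.
\end{Definition}

\begin{Definition}[The seed of a triangulation]
\label{def:GK}
Let $S$ be a compact connected oriented surface with marked points, all on $\partial S \neq \emptyset$ and at least one on each boundary component. Let $\cT$ be a triangulation with these vertices. Divide each triangle into $m^2$ small triangles. Colour white those which point the same way as the large triangle, and colour the others black.

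Let $G$ be the dual graph of the subdivision. Put a black vertex of valency two on each edge of $G$ which crosses an internal edge of $\cT$. Add a leg from each small side on $\partial S$ to the adjacent white vertex. The faces of $G$ correspond to the vertices of the subdivision, and a face is {\em internal} if its vertex is not on $\partial S$.

Thicken $G$ to a surface $L$, using the cyclic order given by $S$ at white vertices and the opposite order at black vertices. Let $P$ contain the ends of the legs. The clockwise boundary of an internal face $a$ is an embedded cycle of $G$, so it gives a curve $C_a$ in $L$. These curves are independent in $H_1(L) = H_1(G)$ because $H_2(S) = 0$. They form the seed associated to $(S,\cT,m)$.
\end{Definition}

\begin{Definition}[Wilson lines]
\label{def:Wilson}
Lift $\cT$ and $G$ to the universal cover $\widetilde{S}$, and choose a boundary side $\beta$ of $\widetilde{S}$. The {\em base} of a triangle is the side through which it is reached from $\beta$. Draw each triangle with its base at the bottom. At each white vertex, direct the lower edge inwards and the left and right edges outwards. This directs the whole lifted graph, with the following properties.
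\begin{enumerate}
  \item There are no directed cycles. Each white vertex has one incoming edge, and each black vertex has one outgoing edge.
  \item The boundary of each internal face consists of two directed paths from a white source to a black sink.
\end{enumerate}
For (ii), the source is the white triangle with the given vertex as its apex, and the sink is the black triangle with that vertex at its bottom. If the vertex is on an edge of $\cT$, they lie on opposite sides of that edge.

Fix the end $p$ of a leg on $\beta$ and the end $q$ of a leg on another boundary side. There are finitely many directed paths from $p$ to $q$. If there is at least one, the sum of their images in $R$ is a {\em Wilson line}.
\end{Definition}

\begin{Example}
\label{exa:two}
(i) Suppose that the curves of a seed are pairwise coherent and $C_i \cdot C_j \geqslant 0$ for $i < j$. Each step of the sequence $(1, \ldots, n)$ merely reverses one curve. The sequence is admissible and reddening, so Theorem \ref{thm:A} applies.

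(ii) Carry out Definition \ref{def:GK} with $m = 2$ for a surface having a puncture which lies on exactly two edges of $\cT$. The two corresponding cycles share two disjoint edges of $G$ and cross there with opposite signs. Since $L$ retracts to $G$, neither crossing can be removed. This seed is degenerate.
\end{Example}

\section{Preliminary results}
\label{sec:preliminary}

\begin{Lemma}[Transport of initial forms]
\label{lem:transport}
Let $C$ be a curve. Set $\phi' = \phi$ if $\phi(C) \geqslant 0$ and $\phi' = \phi \circ \tau_C^{-1}$ otherwise. Then $\phi \mapsto \phi'$ is a bijection and $v_{\phi'}(K_C f) = v_\phi(f)$. Moreover,
\[
  \ini_{\phi'} K_C f =
  \begin{cases}
    \ini_\phi f & \mbox{if } \phi(C) > 0, \\
    \tau_C \ini_\phi f & \mbox{if } \phi(C) < 0.
  \end{cases}
\]
\end{Lemma}

\begin{proof}
The map is bijective because $\phi'(C) = \phi(C)$. If $\phi(C) = 0$, then $K_C$ commutes with the $\BC^*$-action. If $\phi(C) > 0$, then $K_C^{\pm 1}(\gamma)$ is $\gamma$ plus terms of higher degree, so $K_C^{\pm 1}$ preserves initial forms. If $\phi(C) < 0$, apply this to $\overline{C}$ and use $K_C = \tau_C K_{\overline{C}}^{-1}$.
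\end{proof}

Iterating along a sequence $\bk$ gives a bijection $\phi \mapsto \phi^*$, independent of $N$, with $v_{\phi^*}(K_{\bk}f) = v_\phi(f)$. If $\phi$ is generic, there is a product $\tau$ of Dehn twists, depending on $\phi$, such that
\begin{equation}
\label{equ:transport}
  \phi^* = \phi \circ \tau^{-1}, \qquad \ini_{\phi^*} K_{\bk} f = \tau \ini_\phi f.
\end{equation}

The next two results are a matrix version of the invariance of upper bounds in \cite{BFZ}.

\begin{Lemma}
\label{lem:two}
Let $C$ and $D$ be curves with independent classes such that all crossings of $C$ with $D$ are positive. Let $K$ be $K_C$ or $K_C^{-1}$. If $f$, $K_D f$, and $Kf$ are in $\cO_N$, then so is $K_D K f$.
\end{Lemma}

\begin{proof}
We may add base points to $P$ away from $C \cup D$, since this only multiplies $X_N$ by copies of $\GL_N(\BC)$. Choose $\phi$ with $\phi(C) > 0 = \phi(D)$. Then $K_D$ acts term by term on $\phi$-expansions. Set $\Theta = K_D K K_D^{-1}$.

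We claim that, for each path $\gamma$, the $\phi$-expansion of $\Theta(\gamma)$ is $\gamma$ plus terms of higher degree with entries in $\cO_N$. This property passes to products and inverses, so there are three cases.

Case 1: $\gamma$ misses $C$ and $D$. Then $\Theta(\gamma) = \gamma$.

Case 2: $\gamma$ misses $D$ and crosses $C$ once. The higher terms of $K(\gamma)$ come from inserting positive powers of $C$. These paths cross $D$ only positively, so $K_D$ maps them to sums of paths.

Case 3: $\gamma = \gamma_0\gamma_1$ misses $C$ and crosses $D$ once, negatively. Then $K_D^{-1}(\gamma) = \gamma_0(1+D)\gamma_1$. Applying $K$ gives the same expression plus higher terms. Each of these is a multiple of a path $w$ obtained from $\gamma_0 D \gamma_1$ by inserting positive powers of $C$ at one or more crossings.

Draw $w$ as follows. It arrives from the left of $D$ and runs along the left side of $D$ up to the first insertion. There it is on $C$, just after a crossing with $D$. It follows $C$ and stops just before that crossing, on the right side of $D$. It then runs along the right side, making the remaining insertions, and leaves by $\gamma_1$. All its crossings with $D$ are positive, so $K_D(w)$ is a sum of paths. This proves the claim.

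Hence every term of the $\phi$-expansion of $K_D K f = \Theta(K_D f)$ is in $\cO_N$. On the other hand, $K_D K f$ is in $\cO_N[\delta_D^{-1}]$ and $\delta_D$ has degree zero, so the expansion is finite.
\end{proof}

\begin{Proposition}
\label{pro:invariance}
Let $k$ be admissible for $t$, and set $C = C_k$ and $t' = \mu_k t$. Then $K_C\,\cU_N(t) = \cU_N(t')$ and $K_C\, U(t) \subseteq U(t')$.
\end{Proposition}

\begin{proof}
Let $f$ be in $\cU_N(t)$ and set $g = K_C f \in \cO_N$. Then $K_{\overline{C}}\, g = \tau_C f$ is in $\cO_N$. Let $j \neq k$. If $C \cdot C_j \geqslant 0$, then $K_{C_j} g$ is in $\cO_N$ by Lemma \ref{lem:two}. If $C \cdot C_j < 0$, apply the lemma to $\overline{C}$ and $C_j$, with $K_{\overline{C}}^{-1} f = \tau_C^{-1} g$. It shows that $K_{\tau_C C_j}\, g = \tau_C K_{C_j} \tau_C^{-1} g$ is in $\cO_N$. Thus $g$ is in $\cU_N(t')$. The opposite inclusion follows because $\mu_k t' = \tau_C t$ and $K_{\overline{C}} K_C = \tau_C$.

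Now let $F$ be in $U(t)$ and choose $\phi$ with $\phi(C) > 0$. Expanding \eqref{equ:K} gives $K_C F = \sum_d F_d$, where $F_d \in R$ has degree $d$ and does not depend on $N$. For each $N$, the entries of $K_C F$ are in $\cO_N$. Expanding with respect to $-\phi$ shows that their degrees are at most the maximum of $\phi(\tau_C\gamma)$ over the terms $\gamma$ of $F$. For larger $d$, the element $F_d$ therefore vanishes for every $N$, so it is zero. Hence $K_C F$ is in $R$, and it is in $U(t')$ by the first part.
\end{proof}

\begin{Lemma}
\label{lem:determinantal}
The maps $K_C^{\pm 1}$ preserve determinantal functions. Admissible mutation preserves properness.
\end{Lemma}

\begin{proof}
Products and quotients of determinantal functions are determinantal, by taking block diagonal matrices. Dehn twists clearly preserve them. By \eqref{equ:rules}, it is enough to show that $K_C \det M$ is determinantal when $M$ is monic.

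The entries of $K_C(M)$ are sums of products of elements of $R$ and inverses $(1+T)^{-1}$, with $T$ conjugate to $C$. Single out one occurrence of an inverse and write the matrix as $A + \alpha(1+T)^{-1}\omega$, where the column $\alpha$ and the row $\omega$ each have one non-zero entry. Then
\[
  \det \begin{pmatrix} A & -\alpha \\ \omega & 1+T \end{pmatrix}
  = \delta_C \det\big( A + \alpha(1+T)^{-1}\omega \big),
\]
and the new matrix contains one inverse fewer. Repeating this gives a matrix $M^\circ$ over $R$ with $\det M^\circ = \delta_C^{\,e} K_C \det M$ for some $e$. The matrix $(1+C)$ is monic, and hence so is $M^\circ$ by Lemma \ref{lem:transport}. This proves the first statement.

With Proposition \ref{pro:invariance}, we get $K_C\,\cD(t) = \cD(\mu_k t)$ for $C = C_k$. By Lemma \ref{lem:transport} we have $v_{\nu'}(K_C f_1) = v_\nu(f_1)$, where $\nu' = \nu$ if $C \cdot \nu \geqslant 0$ and $\nu' = \tau_C\nu$ otherwise. The map $\nu \mapsto \nu'$ permutes $\Lambda \setminus \{0\}$, so the second statement follows.
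\end{proof}

We now turn to pairs which are not coherent. A {\em chain} is a list of curves $E_1, \ldots, E_r$ with $E_i \cdot E_{i+1} = 1$ and $E_i \cdot E_j = 0$ for $|i-j| \geqslant 2$.

\begin{Lemma}[Chains in covers]
\label{lem:cover}
Let $C$ and $D$ be curves with independent classes which are not coherent. For each $r$, there is a finite connected cover $\widehat{L} \to L$ containing a chain $E_1, \ldots, E_r$ whose members map homeomorphically onto $C, D, C, D, \ldots$ in turn.
\end{Lemma}

\begin{proof}
Since $H_1(L)$ has rank at least two, we can view $L$ as a neighbourhood of the convex core in a hyperbolic surface $\BH^2/\pi$ without cusps. Take $C$ and $D$ to be geodesics. Then $C$ has a positive crossing $x$ and a negative crossing $y$ with $D$.

Let $Y$ be the graph made of abstract copies of $C$ and $D$, glued at $x$ and $y$ only. The map $Y \to L$ makes it a ribbon graph. Since the two signs are opposite, each face of $Y$ stays on a fixed side of $C$ and a fixed side of $D$, and is bounded by one edge of each. We will show that the universal cover $\widetilde{Y}$, a planar tree, embeds in $\BH^2$.

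Consider a face of $\widetilde{Y}$. Its boundary maps to a broken geodesic which always turns the same way. The sides lie on lines $\ell_i$, $i \in \BZ$, which are alternately lifts of $C$ and of $D$. Let $B_i$ be the open half plane bounded by $\ell_i$ on the side away from the face, and let $I_i$ be its closed interval at infinity. Since the faces of $Y$ have two edges, there is $g \in \pi$ with $gB_i = B_{i+2}$ for all $i$.

The lines $\ell_{i-1}$ and $\ell_{i+1}$ are distinct lifts of one simple closed geodesic, so they have no common point, even at infinity. The side joining them lies outside $B_{i-1}$ and $B_{i+1}$. Hence $I_{i-1} \cap I_{i+1} = \emptyset$. It follows that $g \neq 1$, and that a fixed point $\xi$ of $g$ at infinity lies in no $I_i$.

Since $\ell_{i \pm 1}$ cross $\ell_i$, each of the disjoint intervals $I_{i \pm 1}$ contains one end point of $I_i$. So the intervals advance monotonically along the line $\partial\BH^2 \setminus \{\xi\}$, and $I_i \cap I_j = \emptyset$ whenever $|i-j| \geqslant 2$. The broken geodesic is therefore embedded, and it bounds the convex region $\BH^2 \setminus \bigcup_i B_i$.

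Glue a copy of this region into each face of $\widetilde{Y}$. The result is a simply connected hyperbolic surface with a local isometry to $\BH^2$. It is complete: since $Y$ is finite, all points have embedded discs of a uniform radius around them. So the local isometry is an isometry. Consequently $\pi_1(Y)$ injects into $\pi$ and $\widetilde{Y}$ embeds in $\BH^2$.

Take $r$ copies of the two circles joined at $x$. Arrange them cyclically, and join the $D$-circle of each copy to the $C$-circle of the next at $y$. This is a finite cover $Y'$ of $Y$, and it embeds in $\BH^2/\pi_1(Y')$. Any $r$ consecutive circles, starting with a $C$-circle, form a chain.

Finally we use Hall's theorem in the form given by Scott \cite{Hall}, \cite{Scott}: if $\pi'$ is a finitely generated subgroup of the free group $\pi$, then each compact subset of $\BH^2/\pi'$ embeds in an intermediate finite cover of $\BH^2/\pi$. Apply this to $Y'$ and restrict the cover to $L$.
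\end{proof}

The following lemma is commutative. It is a variant of the equality of upper and lower bounds in type $A$; compare \cite{BFZ}.

\begin{Lemma}
\label{lem:chain}
Let $E_1, \ldots, E_r$ be a chain with $r$ even, and let $c \geqslant 0$ be an integer. Let $g \neq 0$ be in $\cO_1$. Suppose that $K_{E_i} g \in \cO_1$ for $1 < i < r$, and that $v_{E_1}(g), v_{E_r}(g) \geqslant -c$. Then $v_{E_1 + \cdots + E_r}(g) \geqslant -2c$.
\end{Lemma}

\begin{proof}
The intersection matrix of the chain is unimodular. So the span of the $E_i$ has a basis $(u_i)$ with $u_i \cdot E_i = 1$ and $u_i \cdot E_j = 0$ for $j \neq i$, and $H$ is the direct sum of this span and its orthogonal complement. Let $A$ be the complex group algebra of the complement, and set $x_i = z^{u_i}$. Then $\cO_1 = A[x_1^{\pm 1}, \ldots, x_r^{\pm 1}]$, and $v_{E_i}$ is the order in $x_i$.

For $1 < i < r$ we have $z^{E_i} = x_{i+1}/x_{i-1}$. Set $y_i = (x_{i-1} + x_{i+1})/x_i$ and consider the polynomial ring
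\[
  B = A[x_1, x_2, y_2, \ldots, y_{r-1}].
\]
It contains every $x_j$, because $x_{i+1} = x_i y_i - x_{i-1}$. This expression is linear in $y_i$, a variable which does not occur in $x_1, \ldots, x_i$. By induction, the $x_j$ are pairwise non-associate irreducible elements of $B$.

Set $g' = (x_1x_r)^c g$. We claim that $g' \in B[x_j^{-1} : j \neq i]$ for each $i$. For $i = 1$ and $i = r$, this holds because $g'$ is polynomial in $x_i$. For $1 < i < r$, the hypothesis on $K_{E_i}$ says that the coefficient of $x_i^{-e}$ in $g'$ is divisible by $(x_{i-1} + x_{i+1})^e$ for each $e > 0$, which gives the claim.

Since $B$ is factorial, $g'$ is in $B$. If each $x_j$ has degree one, then each $y_i$ has degree zero. So all terms of $g'$ have non-negative degree, as required.
\end{proof}

\begin{Proposition}[The half space obstruction]
\label{pro:key}
Let $C$ and $D$ be curves with independent classes which are not coherent. Let $f$ be a determinantal function such that $f_N$, $K_C f_N$, and $K_D f_N$ are in $\cO_N$ for all $N$. Then $v_{C+D}(f_1) \geqslant 0$.
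\end{Proposition}

\begin{proof}
Write $f_N = \det M/\det M'$ with $M$ and $M'$ monic. Choose a generic $\phi$ close in direction to the form $h \mapsto h \cdot (C+D)$. Then there is $h \in H$ with
\[
  \ini_\phi f_N = \Delta^h \mbox{ for all } N, \qquad h \cdot (C+D) = v_{C+D}(f_1).
\]
Represent each term in each entry of $M$ and $M'$ by a product of paths. Let $c$ be the total number of crossings of all these paths with $C \cup D$.

Let $r$ be even and take $\widehat{L}$ and $E_1, \ldots, E_r$ from Lemma \ref{lem:cover}. Let $N$ be the degree of the cover, and number the points above each point of $P$. Let $Z$ be the torus of rank one local systems on $\widehat{L}$, with bases at these points. Direct image gives a map $\iota : Z \to X_N$. Explicitly, a path $\gamma$ goes to the monomial matrix whose non-zero entries are the $z^{\widehat{\gamma}}$ for the $N$ lifts $\widehat{\gamma}$. Set $g = \iota^* f_N$, a Laurent polynomial on $Z$. We establish three properties of $g$.

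{\em Step 1: $g$ contains the monomial $z^{\widehat{h}}$, where $\widehat{h}$ is the sum of the lifts of $h$.}
The map $\iota^*$ preserves $\phi$-degrees, and $\iota^*\Delta^h = \pm z^{\widehat{h}}$. So this is the term of $g$ of lowest degree. The same argument shows that $\iota^*\det M$ and $\iota^*\det M'$ are non-zero.

{\em Step 2: $v_{E_i}(g) \geqslant -c$ for all $i$.}
Each monomial of $\iota^*\det M$ is a product of lifts of terms of $M$, in which each lift of each term is used at most once. The curve $E_i$ maps homeomorphically onto its image. So the $N$ lifts of a path together cross $E_i$ as often as the path crosses that image. Hence $|v_{E_i}(\iota^*\det M)|$ is at most the contribution of $M$ to $c$, and likewise for $M'$. Now use $g \cdot \iota^*\det M' = \iota^*\det M$.

{\em Step 3: $K_{E_i} g$ is a Laurent polynomial for all $i$.}
Say $E = E_i$ lies over $C$. For $\zeta \in Z$, the restriction of $\iota(\zeta)$ to $C$ is a direct sum, with one summand for each component of the preimage of $C$. Let $A$ be its monodromy. Define $\rho(\zeta) \in X_N$ by regluing $\iota(\zeta)$ along $C$, using the identity on the summand of $E$ and $(1+A)^{-1}$ on the other summands. If we then reglue $\rho(\zeta)$ by $1+A$, we get the direct image of $\zeta$ reglued along $E$ alone. Therefore, for general $\zeta$,
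\[
  (K_E g)(\zeta) = (K_C f_N)(\rho(\zeta)).
\]
The left side can have poles only along $z^E = -1$. Since $K_C f_N$ is regular, the right side can have poles only along the hypersurfaces $z^{E'} = \pm 1$, where $E' \neq E$ is another component over $C$.

The class of $C$ is non-zero, so each component of $L \setminus C$ meets $\partial L$. The same then holds in $\widehat{L}$ for the complement of the preimage of $C$. Hence each component of that preimage is crossed once by a path between base points which misses the other components. So $E$ and $E'$ have independent classes, and the hypersurfaces above have no common component. Thus $K_E g$ has no poles.

By Steps 2 and 3, Lemma \ref{lem:chain} applies to $g$ on $\widehat{L}$. By Step 1, it gives
\[
  \frac{r}{2}\; h \cdot (C+D) \;=\; \widehat{h} \cdot (E_1 + \cdots + E_r) \;\geqslant\; -2c.
\]
Since $h$ and $c$ do not depend on $r$, we get $h \cdot (C+D) \geqslant 0$.
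\end{proof}

\begin{Proposition}
\label{pro:proper}
A proper seed is non-degenerate.
\end{Proposition}

\begin{proof}
If two curves $C_i$ and $C_j$ of a proper seed were not coherent, then Proposition \ref{pro:key} would contradict properness at $\nu = C_i + C_j$. So every index is admissible. Each mutated seed is again proper by Lemma \ref{lem:determinantal}, and the result follows by induction.
\end{proof}

\section{Proofs of Theorems \ref{thm:A}, \ref{thm:B}, \ref{thm:C}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:A} (One sequence suffices)]
Clearly (ii) implies (i). Assume (i), and let $t^* = (C_j^*)$ be the final seed. By Proposition \ref{pro:proper}, it is enough to show that $t$ is proper. Let $\nu = \sum_j \nu_j C_j$ be non-zero.

Case 1: $\nu_j < 0$ for some $j$. Choose $h$ with $h \cdot C_j > 0$ and $h \cdot C_i = 0$ for $i \neq j$. Then $\Delta^h$ is in $\cD(t)$ by \eqref{equ:rules}, and $v_\nu(z^h) < 0$.

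Case 2: $\nu_j \geqslant 0$ for all $j$. Choose a generic $\phi$ which is positive on every $C_j$. At each stage of $\bk$, let $\tau$ be the product of twists in \eqref{equ:transport} for the steps made so far. We claim that the $c$-vectors are the images under $\tau^{-1}$ of the classes of the current curves.

Suppose this holds before the step at $k$, and let $C$ be the curve being mutated. The transported form has the value $\phi(c_k)$ on $C$, so its sign there is the sign $\varepsilon$ of $c_k$. If $\varepsilon = 1$, then $\tau$ is unchanged. If $\varepsilon = -1$, then $\tau$ is replaced by $\tau_C\tau$. In both cases, Definition \ref{def:seed} gives the recursion \eqref{equ:c}. This proves the claim.

Since $\bk$ is reddening, the final classes $\tau^{-1}[C_j^*]$ are the $-[C_j]$ in some order. Choose $h^*$ with $h^* \cdot C_j^* > 0$ for all $j$, and set $f = K_{\bk}^{-1}\Delta^{h^*}$. Then $f$ is in $\cD(t)$ by Proposition \ref{pro:invariance} and Lemma \ref{lem:determinantal}. By \eqref{equ:transport}, the Laurent polynomial $f_1$ contains the monomial $z^h$ with $h = \tau^{-1}h^*$. We have $h \cdot C_j < 0$ for all $j$, so $v_\nu(f_1) \leqslant h \cdot \nu < 0$.
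\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} (All clusters in all ranks)]
Let $W$ be a Wilson line.

{\em Step 1: $W$ is in $U(t)$.}
Fix an internal face $a$. In $L$, the other edges of $G$ are attached to the left of $C_a$ at white vertices and to its right at black vertices. So a path in $G$ crosses $C_a$ negatively exactly when it joins the cycle at a white vertex and leaves it at a black one.

Suppose that a directed path does so on a lift of the face. By Definition \ref{def:Wilson}(i), it joins at the source and leaves at the sink, and it meets this lift nowhere else. By Definition \ref{def:Wilson}(ii), it can be rerouted along the other side, and the two routes differ by one copy of $C_a$. The lifts of $C_a$ are disjoint, so these reroutings are independent.

Hence $W$ is a sum of expressions, each obtained from a path by inserting $1+C_a$ at all its negative crossings with $C_a$. The map $K_{C_a}$ cancels these factors and inserts $1+C_a$ at the positive crossings. So $K_{C_a}W$ is in $R$.

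{\em Step 2: $\det W$ is in $\cD(t)$.}
By Step 1, it remains to show that $(W)$ is monic. It suffices to see that a generic $\phi$ attains its minimum on exactly one of the directed paths defining $W$. Two different such paths separate at some vertex and first meet again at a later one. The two portions in between bound a non-empty union of internal faces of $\widetilde{S}$. Their difference is therefore a non-zero class in $\Lambda$, on which a generic $\phi$ does not vanish. So one of the two paths can be improved by using the portion of the other.

{\em Step 3: $t$ is proper.}
Let $\nu = \sum_a \nu_a C_a$ be non-zero, and set $\nu_a = 0$ for faces which are not internal. There is an edge $e$ of $G$ separating faces $a$ and $b$ with $\nu_a \neq \nu_b$. Lift $e$ to $\widetilde{S}$. In the triangle containing its white end, choose the base so that $e$ is the incoming edge.

A directed path which takes the left edge at every white vertex turns right in $S$ at every trivalent black vertex. In $L$ it therefore follows the left boundary of the ribbon. In $\widetilde{S}$ it passes through a fan of triangles around one marked point. The corresponding statements hold on the right.

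Trace such a left path backwards from $e$. In each new triangle, choose the base so that the side just crossed is the left side. The marked point is on the boundary, so the fan is finite, and the path ends on a boundary side $\beta$. The directions determined by $\beta$ agree with the bases we chose. From $e$ onwards, take the right edge at every white vertex until the boundary is reached. The resulting path $\gamma$ is a term of a Wilson line.

Up to homotopy, $\gamma$ runs along $\partial L$ except that it crosses the ribbon of $e$ once. Only $C_a$ and $C_b$ can pass through this ribbon, and they do so in opposite directions. Hence $\gamma \cdot \nu = \pm(\nu_a - \nu_b)$. Interchanging left and right gives a term of a Wilson line with the opposite sign. For $N = 1$ there is no cancellation in a Wilson line, so one of these two Wilson lines has $v_\nu(\det W) < 0$.

Part (i) now follows from Proposition \ref{pro:proper}. Part (ii) follows from part (i), Step 1, and Proposition \ref{pro:invariance}.
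\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} (Non-commutative periodicity)]
The bijection $\phi \mapsto \phi^*$ does not depend on $N$. Taking $N = 1$ shows that $\phi^* = \phi \circ \psi^{-1}$ for all $\phi$. Fix one generic form, and let $\tau$ be the product of twists which it gives in \eqref{equ:transport}.

Let $f \in \cU_N(t)$ be homogeneous of degree $h \in H$. Then $K_{\bk}f$ is in $\cO_N$ by Proposition \ref{pro:invariance}, and $v_{\phi^*}(K_{\bk}f) = \phi^*(\psi h)$ for every linear form $\phi^*$. So $K_{\bk}f$ is homogeneous. It equals its initial form, which is $\tau f$.

Such functions $f$ generate $\cF_N$. Indeed, choose $u \in H$ with $u \cdot C_j > 0$ for all $j$. By \eqref{equ:rules}, the ring $\cU_N(t)$ contains $\Delta^u$, and it contains any given entry of a path after multiplication by a high power of $\Delta^u$. Hence $K_{\bk} = \tau$ for all $N$.

It remains to compare the curves. Fix $j$, and set $C = C_j$ and $E = \tau^{-1}C^*_{\sigma(j)}$. These curves are homologous. By Proposition \ref{pro:invariance}, the map
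\[
  K_E K_C^{-1} = \tau^{-1} K_{C^*_{\sigma(j)}} K_{\bk} K_C^{-1}
\]
sends $\cU_N(\mu_j t)$ into $\cO_N$. By Lemma \ref{lem:transport}, it preserves every $v_\phi$, and it preserves initial forms when $\phi(C) > 0$. The argument just given shows that it is the identity, so $K_E = K_C$.

Taking initial forms with $\phi(C) < 0$ shows that $\tau_E$ and $\tau_C$ agree on all paths. They are therefore the same mapping class, so $E$ and $C$ are isotopic as unoriented curves; see \cite[chaps.\ 2 and 3]{FM}. The orientations agree because the curves have the same non-zero class.
\end{proof}

\begin{Remark}[Comparison with \cite{STW}]
\label{rmk:STW}
In \cite{STW}, the curves are drawn explicitly, and isotopies may pass only through tangencies with opposite co-orientations. Our results also give non-degeneracy in that sense. Call a drawing {\em good} if the crossings of any two lifted curves in the universal cover occur in opposite orders along the two curves. Drawings in minimal position are good. The natural drawing in Definition \ref{def:GK} is good, since two face cycles traverse common edges in opposite directions.

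By \cite{dGS}, a drawing can be brought into minimal position by triple point moves and removals of bigons. These moves preserve goodness, and the bigons of a good drawing are of the permitted kind. So it is enough to check that an admissible mutation at $C$, applied in minimal position, gives a good drawing.

Only a twisted curve and an untwisted curve need attention. Let $\eta$ be a function on the universal cover which increases by one across each lift of the twisting annulus, from right to left, and is locally constant elsewhere. Along a twisted curve, $\eta$ is non-decreasing, and it is strictly increasing in the annuli. Along an untwisted curve the opposite holds. If two crossings occurred in the same order on both, then $\eta$ would be constant on the two arcs between them. These arcs would miss the annuli and would have formed a bigon before the twist, contradicting minimal position.

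Hence, for the seeds of Theorems \ref{thm:A} and \ref{thm:B}, the Lagrangian disk surgeries of \cite{STW} can be iterated along every sequence.
\end{Remark}

\end{document}
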